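\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\XX{\mathbb{X}}\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\D{\mathcal{D}}\def\sli{\mathcal{P}}\def\bi{\mathbf{i}}\def\Se{\mathbb{S}}
\def\eps{\epsilon}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}\def\per{\operatorname{per}}
\def\QStab{\operatorname{QStab}}\def\gldim{\operatorname{gldim}}
\def\Cone{\operatorname{Cone}}\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\uS{\overline{\operatorname{Sdim}}\,}\def\lS{\underline{\operatorname{Sdim}}\,}
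\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Deforming $q$-stability conditions along the $s$-direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikeda and Qiu conjectured that the $q$-stability conditions $(\sigma,s)$ on an $\XX$-category of rank $n$ form a complex manifold of dimension $n+1$. They proved this for the open induced ones on a Calabi-Yau-$\XX$ category. We prove a deformation theorem along the $s$-direction that does not require $\sigma$ to be induced. For real $s$ it applies on every connected component of $\QStab_s$ that contains an open induced point. On the Calabi-Yau-$\XX$ completion of a smooth proper dg algebra of Serre dimension $d$, it applies to all $q$-stability conditions with a mass-Hom bound and $s>d+1$. The same holds for non-real $s$ under a uniform local finiteness condition, which cannot be omitted.

The bound is sharp, as no $q$-stability condition has $\Re(s)<d+1$. It follows that the conjecture in its original form fails for every connected acyclic quiver.

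\medskip\noindent
\emph{Key words:} $q$-stability conditions, Calabi-Yau-$\XX$ categories, Serre dimension
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{The gluing problem}
Let $\D_\XX$ be a Calabi-Yau-$\XX$ category whose Grothendieck group is $\Gamma\otimes\ZZ[q^{\pm1}]$, where $\Gamma\cong\ZZ^n$ and $q$ acts as $[\XX]$. A $q$-stability condition, as defined by Ikeda and Qiu \cite{IQ1}, is a Bridgeland stability condition $\sigma=(Z,\sli)$ together with $s\in\CC$ such that
\begin{equation}\label{eq:q}
 Z(E[\XX])=e^{\bi\pi s}Z(E),\qquad \sli(\phi)[\XX]=\sli(\phi+\Re(s)),
\end{equation}
subject to a support property. These form a set $\QStab\D_\XX=\bigcup_s\QStab_s\D_\XX$. Conjecture~3.16 of \cite{IQ1} predicts that it is a complex manifold of dimension $n+1$ on which $s$ is holomorphic. The natural coordinates are
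\[
 \mathcal Z\colon\QStab\D_\XX\to\Hom(\Gamma,\CC)\times\CC,\qquad(\sigma,s)\mapsto(Z|_\Gamma,s).
\]
Distinct fibres are at infinite distance in Bridgeland's metric, so his deformation theorem does not move $s$. We give $\QStab\D_\XX$ the topology of uniform convergence on objects of bounded $\XX$-degree (Section~\ref{sec:top}), and call a point \emph{regular} if $\mathcal Z$ is a local homeomorphism there. The regular points form a complex manifold $\QStab^{\rm reg}\D_\XX$ of dimension $n+1$, on which $s$ is a holomorphic submersion. The problem is to decide which points are regular.

\subsection{Induced $q$-stability conditions and Serre dimension}
A stability condition $\widehat\sigma$ on an $\XX$-baric heart induces a $q$-stability condition when $\Re(s)\ge\gldim\widehat\sigma+1$. The result is called closed induced, and open induced if the inequality is strict. The last part of Theorem~A of \cite{IQ1} makes the set $\QStab^\oplus\D_\XX$ of open induced points into a complex manifold. For surfaces of genus zero and $\Re(s)\gg1$, the sequel \cite{IQ2} also glues fibres by means of Hurwitz spaces.

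The minimum of $\gldim$ for acyclic quivers was found by Qiu \cite{Q}. Kikuta, Ouchi and Takahashi \cite{KOT} bounded $\gldim$ from below by the upper Serre dimension of Elagin and Lunts \cite{EL}. These results restrict the values of $s$ for induced points, but say nothing about the others.

\subsection{Cutting objects}
Each stable object of an induced point lies in a single $\XX$-degree, and stays stable when $s$ moves. In general, stable objects spread over arbitrarily many degrees (Section~\ref{sec:ex}). A small change of $s$ is then not a small change of their central charges. Our method is to cut a long semistable object into short ones at a small cost in mass. On a short piece, a change of $s$ is close to the $\CC$-action. This gives estimates for all slowly varying twists of the central charge. We apply Bridgeland's theorem to bounded twists and pass to a limit. The cutting is analogous to hyperfiniteness for families of modules \cite{El}.

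\subsection{Content}
Section~\ref{sec:pre} fixes the setting. Sections~\ref{sec:temp} and~\ref{sec:def} prove a general deformation theorem (Theorem~\ref{thm:main}). Its hypotheses are checked in Propositions~\ref{pp:ind} and~\ref{pp:serre}, which gives the following.

\begin{thma}
Let $\D_\XX$ be a Calabi-Yau-$\XX$ category of rank $n$ with an $\XX$-baric heart $\D_\infty$, and let $(\sigma,s)\in\QStab\D_\XX$. If $s\notin\RR$, assume that $\sigma$ is uniformly locally finite (Definition~\ref{def:ulf}). Then $(\sigma,s)$ is regular in each of the following cases.
\begin{itemize}
\item Its connected component in $\QStab_s\D_\XX$, for Bridgeland's metric, contains an open $q$-stability condition induced from $\D_\infty$.
\item $\D_\infty\cong\per A$ for a smooth proper dg algebra $A$, $\Re(s)>\uS A+1$, and $\sigma$ has the mass-Hom bound \eqref{eq:mH}.
\end{itemize}
\end{thma}

Induced points are uniformly locally finite, so the first case contains the gluing theorem of \cite{IQ1}. In Sections~\ref{sec:src} and~\ref{sec:exs} we show that the restrictions on $s$ are needed (Theorem~\ref{thm:empty}, Corollary~\ref{cor:quiver}, Proposition~\ref{pp:bad}).

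\begin{thmb}\leavevmode
\begin{itemize}
\item If $\D_\infty\cong\per A$ with $A$ smooth and proper, then $\QStab_s\D_\XX=\emptyset$ for $\Re(s)<\lS A+1$.
\item For a connected acyclic quiver $Q$, the values of $s$ on $\QStab\D_\XX(Q)$ form the closed half plane $\Re(s)\ge2-2/h$. Here $h$ is the Coxeter number, and $h=\infty$ if $Q$ is not Dynkin. Hence \cite[Conj.~3.16]{IQ1} is false for $\D_\XX(Q)$. Near the closed induced points over the boundary line, the space is a manifold with boundary.
\item For non-real $s$, the second case of Theorem~A is false without uniform local finiteness.
\end{itemize}
\end{thmb}

Suppose that the two Serre dimensions have a common value $d$, as they do for connected acyclic quivers and smooth projective varieties. Then a point with real $s$ and a mass-Hom bound is regular if and only if $s>d+1$. We do not know whether the mass-Hom bound can be dropped, or what happens between the two Serre dimensions when they differ. Nor do we know whether ordinary local finiteness suffices for non-real $s$.

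\section{Preliminaries}\label{sec:pre}
Categories are nonzero and linear over an algebraically closed field, which is $\CC$ in Section~\ref{sec:exs}.

\subsection{Phase profiles}
A \emph{stability condition} $\sigma=(Z,\sli)$ is as in \cite[Def.~1.1]{Br}, with no finiteness assumed. We write $m$ for the mass and $\phi^\pm$ for the extreme phases, with $\phi^\pm(0)=\mp\infty$. The \emph{phases} of $E$ are those of its HN-factors. HN-truncations are written $E^{>x}$, $E^{\le x}$ and so on, and $H_xE$ is the part with phases in $(x,x+1]$. We add $\sigma$ as an index when needed. For $c\in\CC$, let $c\cdot\sigma$ be obtained by multiplying $Z$ by $e^{\bi\pi c}$ and adding $\Re(c)$ to all phases. The distance $d(\sli_\sigma,\sli_\tau)$ is the supremum of $|\phi^\pm_\sigma-\phi_\tau^\pm|$ over nonzero objects.

If $E$ has HN-factors $B_i$ of phases $\phi_i$, its \emph{profile} is
\[
 \rho_E(x)=\frac\pi2\Im\big(e^{-\bi\pi x}Z(H_xE)\big)
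 =\frac\pi2\sum_{x<\phi_i\le x+1}|Z(B_i)|\sin\pi(\phi_i-x).
\]
This is a smoothing of the mass measure of \cite{HR2}. It vanishes outside $(\phi^-(E)-1,\phi^+(E))$, lies between $0$ and $\frac\pi2m(E)$, and has integral $m(E)$. For $0<e\le1$ and $c_e=2/(1-\cos\pi e)$, integrating each term gives
\begin{equation}\label{eq:trunc}
 m(E^{\le x-e})\le c_e\int_{-\infty}^{x-1}\rho_E,\qquad m(E^{\ge x+e})\le c_e\int_x^\infty\rho_E.
\end{equation}
Let $U\to E\to V$ be an exact triangle whose connecting morphism $V[-1]\to U$ factors through $K$. The functor $H_x$ is cohomological, and $\Im(e^{-\bi\pi x}Z)$ is additive and non-negative on $\sli(x,x+1]$. So the long exact sequence gives
\begin{equation}\label{eq:sub}
 \rho_E\le\rho_U+\rho_V\le\rho_E+\rho_K+\rho_{K[1]}.
\end{equation}
In particular $m$ is subadditive, as in \cite{I}.

We call $U\to E\to V$ an \emph{$\eps$-triangle at $x$} if $U\in\sli(\ge x)$ and $V\in\sli(\le x+\eps)$. For $\eps=1/4$, the function $\rho_U$ vanishes on $(-\infty,x-1]$ and is at most $\rho_E$ on $[x-3/4,\infty)$. Thus $m(U)\le\frac\pi8m(U)+m(E)$, and
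\begin{equation}\label{eq:two}
 m(U)\le2m(E)\quad\text{for every $1/4$-triangle.}
\end{equation}

The next lemma is a form of the extremal property of HN-polygons (cf.\ \cite{Ba}).

\begin{lemma}\label{lem:env}
\begin{enumerate}
\item If $U\to F\to V$ is a triangle with $U\in\sli(>x-\frac12)$ and $V\in\sli(\le x+\frac12)$, then $\Im e^{-\bi\pi x}Z(U)\le\Im e^{-\bi\pi x}Z(F^{>x})$.
\item Let $d(\sli_\sigma,\sli_\tau)<1/4$ and $\Delta=Z_\tau-Z_\sigma$. If $B^+$ and $B^-$ are the first and last $\tau$-HN-factors of $F\neq0$, then
\[
 \rho^\tau_F(x)-\rho^\sigma_F(x)\le\frac\pi2|\Delta(H^\tau_xF)|,\qquad
 \pm\sin\pi\big(\phi^\pm_\tau(F)-\phi^\pm_\sigma(F)\big)\le\frac{|\Delta(B^\pm)|}{m_\tau(B^\pm)}.
\]
In particular, $\sigma=\tau$ if $\Delta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take cohomology in the heart $\sli(x-\frac12,x+\frac12]$. Both $U$ and $F^{>x}$ agree with $F$ in negative degrees and vanish in positive degrees. In degree $0$ they give subobjects $B$ and $T=(H^0F)^{>x}$ of $H^0F$. Now $B/(B\cap T)$ has phases at most $x$ and $T/(B\cap T)$ has phases above $x$, which gives the inequality.

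(2) Apply (1) for $\sigma$ to $F_\tau^{>x}$ at $x$ and to $F_\tau^{>x+1}$ at $x+1$, and add. This gives $\frac\pi2\Im e^{-\bi\pi x}Z_\sigma(H_x^\tau F)\le\rho^\sigma_F(x)$, hence the first claim. Applying (1) to $B^+$ at $x=\phi^+_\sigma(F)$ gives $\Im e^{-\bi\pi x}Z_\sigma(B^+)\le0$, hence the claim for $\phi^+$. The one for $\phi^-$ is dual.
\end{proof}

We use Bridgeland's theorem with the explicit constant given after its statement.

\begin{theorem}[{\cite[Thm.~7.1]{Br}}]\label{thm:B}
Let $0<e<\eps_0<1/8$, and suppose that all the quasi-abelian categories $\sli(x-4\eps_0,x+4\eps_0)$ have finite length. Let $Z'$ be a homomorphism with $|Z'(E)-Z(E)|<\sin(\pi e)|Z(E)|$ for all semistable $E$. Then there is a stability condition $(Z',\sli')$ with $d(\sli,\sli')<e$.
\end{theorem}

\subsection{$\XX$-baric hearts}
From now on $\D_\XX$ is Calabi-Yau-$\XX$, that is, $[\XX]$ is a Serre functor. We fix an $\XX$-baric heart $\D_\infty$ and put $\D_j=\D_\infty[j\XX]$. By definition these are triangulated subcategories with $\Hom(\D_i,\D_j)=0$ for $i>j$, and every object has a finite filtration with factors in the $\D_j$, in decreasing order of $j$.

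For an interval $I\subset\ZZ$, let $\D_I$ be generated by the $\D_j$ with $j\in I$. There are exact truncation functors $\beta_I\colon\D_\XX\to\D_I$ and triangles $\beta_{\ge j}E\to E\to\beta_{<j}E$. We call $E_j=\beta_jE\in\D_j$ a \emph{component} of $E$. By Serre duality, $\Hom(\D_i,\D_j)=0$ unless $j-i\in\{0,1\}$. Hence, for $J=[a,b]$, $Y\in\D_{[a,b-1]}$ and $Y'\in\D_{[a+1,b]}$, the functor $\beta_J$ gives
\begin{equation}\label{eq:loc}
 \Hom(Y,E)\cong\Hom(Y,\beta_JE),\qquad\Hom(E,Y')\cong\Hom(\beta_JE,Y').
\end{equation}

\subsection{The space of $q$-stability conditions}\label{sec:top}
Assume that $\Gamma=\mathrm K_0(\D_\infty)\cong\ZZ^n$, and fix a norm $|\cdot|$ on $\Gamma\otimes\RR$. Put $\lambda=|e^{\bi\pi s}|$. Let $\QStab\D_\XX$ be the set of pairs $(\sigma,s)$ that satisfy \eqref{eq:q} and, for some $C$, the $q$-support inequality
\begin{equation}\label{eq:supp}
 \sum_j\lambda^j|\alpha_j|\le C\,m(E)\qquad\text{whenever }[E]=\sum_jq^j\alpha_j,\quad\alpha_j\in\Gamma.
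\end{equation}
It suffices to require this for semistable $E$, which gives the first two conditions of \cite[Def.~3.8]{IQ1}. The third condition there, $\XX$-$\Hom$-boundedness, serves to obtain local finiteness. For real $s$, local finiteness already follows from \eqref{eq:supp}. For non-real $s$ the third condition does not suffice (Section~\ref{sec:ex}). We therefore neither assume it nor claim it for our deformations. Our counterexamples are valid with either convention.

For any stability conditions $\sigma,\tau$ on $\D_\XX$ and any interval $I$, put
\[
 d_I(\sigma,\tau)=\sup_{0\ne F\in\D_I}\max\Big\{|\phi^\pm_\tau(F)-\phi^\pm_\sigma(F)|,\ \frac1{m_\sigma(F)}\int|\rho^\tau_F-\rho^\sigma_F|\Big\}.
\]
Then
\begin{equation}\label{eq:tri}
 1+d_I(\sigma,\tau')\le(1+d_I(\sigma,\tau))(1+d_I(\tau,\tau')).
\end{equation}
So the sets $\{d_I(\sigma,-)<\delta\}$ with $I$ finite are a basis of a Hausdorff topology on $\QStab\D_\XX$. Since $Z(F)=\frac{4\bi}\pi\int e^{\bi\pi x}\rho_F(x)\,dx$, the function $s$ and the map $\mathcal Z$ are continuous.

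Suppose that $d(\sli_\sigma,\sli_\tau)<1/4$ and $|Z_\tau-Z_\sigma|\le h\,m_\sigma$ on all objects, with $h$ small. An object that is semistable for one of $\sigma,\tau$ has $m\le\sqrt2|Z|$ for the other. So $m_\sigma$ and $m_\tau$ agree up to a factor $2$, and Lemma~\ref{lem:env} gives
\begin{equation}\label{eq:dZ}
 d_\ZZ(\sigma,\tau)=O(h).
\end{equation}

Replacing $\D_\infty$ by another heart changes neither the topology nor the manifold $\QStab^{\rm reg}\D_\XX$, provided that each heart occupies finitely many degrees of the other. This is automatic if $\D_\infty$ has a classical generator $G$, because the other heart is then generated by the $\XX$-shifts of the components of $G$ that lie in it.

\section{Tempered stability conditions}\label{sec:temp}

\subsection{Cutting}
The stability conditions in this section need not satisfy \eqref{eq:q}.

\begin{definition}
A stability condition on $\D_\XX$ is \emph{tempered} if there are $\gamma>0$, $N\ge1$ and $C_0,C_1,\dots$ with the following properties.
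\begin{itemize}
\item[(T1)] $\sum_jm(E_j)\le C_0\,m(E)$ for all $E$.
\item[(T2)] If $E_j\ne0$, there are $k,k'\ge0$, $T\in\D_{j+k}$ and $T'\in\D_{j-k'}$ such that $\Hom(T,E)$ and $\Hom(E,T')$ are nonzero and
\[
 \phi^-(T)\ge\phi^+(E_j)+\gamma k-N,\qquad\phi^+(T')\le\phi^-(E_j)-\gamma k'+N.
\]
\item[(T3)] Let $k\ge1$ and $B\in\D_{[j,j+k]}$ with $\phi^+(B_{j+k})<\phi^-(B_j)+\gamma k-N$. Then there is a morphism $K\to B$, invertible in degree $j$, with $K\in\D_{[j,j+k-1]}$ and $m(K)\le C_k\,m(B)$.
\end{itemize}
\end{definition}

Fix a tempered $\sigma$. A stability condition $\tau$ is \emph{$(l,\delta)$-near} $\sigma$ with \emph{gauge} $f\colon\ZZ\to\CC$ if
\[
 |f(a+1)-f(a)|\le\delta\quad\text{and}\quad d_{[a-l,a+l]}(f(a)\cdot\sigma,\tau)\le\delta\qquad\text{for all }a\in\ZZ.
\]
We say \emph{near} if this holds for $l$ large and $\delta$ small enough, in terms of $\sigma$ alone. The sign $\lesssim$ denotes an inequality up to a factor that depends only on $\sigma$, and not on $\tau$, $l$ or $\delta$. Fix an integer $L$ with $\gamma L>6N+1$.

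\begin{proposition}\label{pp:cut}
Let $\tau$ be near $\sigma$. With phases and masses taken for $\tau$, the following hold for all $E$.
\begin{enumerate}
\item The phases of $E_j$ lie in $[\phi^-(E)-2N,\phi^+(E)+2N]$.
\item Suppose that the phases of $E_j,\dots,E_{j+L}$ lie in an interval of length $5N$. Then there is a morphism $K\to\beta_{\ge j}E$, invertible in degree $j$, with $K\in\D_{[j,j+L-1]}$ and
\[
 m(K)\lesssim\sum_{k=j}^{j+L}m(E_k),\qquad
 \rho_{\beta_{<j}E}+\rho_{\beta_{\ge j}E}\le\rho_E+\rho_K+\rho_{K[1]}.
\]
\item $\sum_jm(E_j)\lesssim m(E)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $l\ge L$ and $\delta\le\min(\gamma,1/2)$. On $\D_{[a-l,a+l]}$, the masses $m_\tau$ and $|e^{\bi\pi f(a)}|m_\sigma$ then agree up to a factor $2$.

(1) For $T$ as in (T2),
\[
 \phi^+_\tau(E)\ge\phi_\tau^-(T)\ge\phi_\sigma^+(E_j)+\gamma k-N+\Re f(j+k)-\delta\ge\phi^+_\tau(E_j)-N-2\delta.
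\]
The other bound uses $T'$.

(2) The $\sigma$-phases of $E_j$ and $E_{j+L}$ lie in an interval of length $5N+1$. So (T3) applies to $B=\beta_{[j,j+L]}E$ and gives $K$ with the stated mass bound. By \eqref{eq:loc}, $K\to B$ lifts to $\beta_{\ge j}E$. The cone of the lift lies in $\D_{>j}$, which receives no morphism from $\D_{<j}$. Hence the connecting morphism $\beta_{<j}E[-1]\to\beta_{\ge j}E$ factors through $K$, and \eqref{eq:sub} applies.

(3) By subadditivity we may assume that $E$ is semistable. By (1), we can then apply (2) at every $j$. Given $M$, apply it successively, from left to right, at all $j$ in one residue class modulo $M$. Averaging over the classes, we find a partition of $\ZZ$ into intervals $I$ of $M$ integers such that
\begin{equation}\label{eq:part}
 \sum_I\rho_{\beta_IE}\ge\rho_E,\qquad\int\Big(\sum_I\rho_{\beta_IE}-\rho_E\Big)\lesssim\frac1M\sum_jm(E_j).
\end{equation}
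If $l\ge M$, then (T1) for $\sigma$ gives $\sum_{j\in I}m(E_j)\le4C_0\,m(\beta_IE)$. Thus
\[
 \sum_jm(E_j)\lesssim m(E)+\frac1M\sum_jm(E_j).
\]
The implied constant is independent of $M$, so we can choose $M$ to absorb the last term.
\end{proof}

\subsection{Decay and comparison}
\begin{lemma}\label{lem:tail}
There is $\kappa>0$ with the following property. Let $\tau$ be near $\sigma$, and let $U\to F\to V$ be a $1/4$-triangle at $x$ for $\tau$, with $F\in\D_I$ and $I$ finite. Then, for $\tau$ and all $k\ge0$,
\[
 \sum_{\dist(j,I)>k}m(U_j)\lesssim e^{-\kappa k}\min\{m(V),\,m(U^{\le x+5N})\}.
\]
\end{lemma}
\begin{proof}
For $j\notin I$, the object $U_j\cong V_j[-1]$ has phases in $[x-2N,x+2N]$. Let $j>\max I$ and $T=\beta_{\ge j}U\cong\beta_{\ge j}V[-1]$. Apply Proposition~\ref{pp:cut}(2) at $j$ to $U$ and to $V[-1]$, obtaining $K$ and $K'$. Since $\rho_U$ vanishes on $(-\infty,x-1]$ and $\rho_{V[-1]}$ vanishes on $[x-3/4,\infty)$, we get
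\[
 m(T)\le2m(K)+\tfrac\pi8m(T)+2m(K').
\]
By Proposition~\ref{pp:cut}(3), the sums $t_j=\sum_{i\ge j}m(U_i)$ therefore satisfy $t_j\lesssim t_j-t_{j+L+1}$. So they decay geometrically. For $j+L<\min I$, the same argument with $\beta_{<j}$ gives $t'_j\lesssim t'_{j+L+1}-t'_j$, where $t_j'=\sum_{i<j}m(U_i)$.

It remains to treat $k=0$. The bound by $m(V)$ is Proposition~\ref{pp:cut}(3). For $j\notin I$, the profile of $U_j$ vanishes on $[x+2N,\infty)$, and that of $(U^{>x+5N})_j$ vanishes on $(-\infty,x+2N]$. So $m(U_j)\le m((U^{\le x+5N})_j)$ by \eqref{eq:sub}, which gives the other bound.
\end{proof}

\begin{lemma}\label{lem:comp}
For every $e>0$ there are $l,\delta$ such that $d_\ZZ(\tau,\tau')\le e$ whenever $\tau,\tau'$ are $(l,\delta)$-near $\sigma$ with the same gauge.
\end{lemma}
\begin{proof}
Assume $e\le1$ and put $\omega=\delta+1/l$. For $\tau$-semistable $E$, use \eqref{eq:part} with $M=l$. We have $\rho_E^{\tau'}\le\sum_I\rho^{\tau'}_{\beta_IE}$, and nearness compares the two profiles of each $\beta_IE$. Hence
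\[
 \int\max(\rho_E^{\tau'}-\rho_E^\tau,0)\lesssim\omega\,m_\tau(E).
\]
By subadditivity this holds for all $E$. By symmetry, $\int|\rho_E^{\tau'}-\rho_E^\tau|\lesssim\omega\,m_\tau(E)$, and the two masses are comparable.

Let $B$ be the first $\tau$-HN-factor of some $F$, of phase $x$, and suppose that $\phi^+_{\tau'}(F)\le x-e$. Then $B\to F$ factors through $B'=B_{\tau'}^{\le x-e}$. By \eqref{eq:trunc}, $m_\tau(B')\lesssim c_e\omega\,m_\tau(B)$. On the other hand, $B\to H^\tau_{x-1/2}F$ is a monomorphism, and hence so is $B\to H^\tau_{x-1/2}B'$. Evaluating profiles at $x-1/2$ gives $m_\tau(B)\le m_\tau(B')$. This is a contradiction for small $\omega$.

By symmetry, $|\phi^+_\tau-\phi^+_{\tau'}|\le e$. Taking left orthogonals of the categories $\sli(\le x)$ gives the same bound for $\phi^-$.
\end{proof}

With \eqref{eq:dZ}, this shows that at a tempered point our topology restricts to Bridgeland's on the fibre $\QStab_s\D_\XX$.

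\section{The deformation theorem}\label{sec:def}

\subsection{Uniform local finiteness}
Let $(\sigma,s)\in\QStab\D_\XX$. When $\lambda\ne1$, mass hardly detects components that lie far out on one side. We therefore also use the $\XX$-invariant subadditive size
\[
 \norm E=\sum_j|E|_j,\qquad|E|_j=\lambda^{-j}m_\sigma(E_j).
\]

\begin{definition}\label{def:ulf}
We call $\sigma$ \emph{uniformly locally finite} if there are $0<\eps\le1/4$ and $C$ such that $\norm U\le C\norm E$ for all $\eps$-triangles $U\to E\to V$.
\end{definition}

If $\sigma$ is tempered and $s$ is real, this holds by (T1) and \eqref{eq:two}.

\begin{theorem}\label{thm:main}
Every tempered and uniformly locally finite point of $\QStab\D_\XX$ is regular. In particular, every tempered point with real $s$ is regular.
\end{theorem}

For the rest of the section, fix such a point $(\sigma,s)$ and its constant $\eps$. We first show that HN-filtrations near $\sigma$ cannot spread out indefinitely.

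\begin{lemma}\label{lem:rob}
Let $g\colon Y\to Y'$ be a morphism and $\psi\in\RR$, and take truncations for $\sigma$. Suppose that $Y\to Y'\to(Y')^{<\psi}$ factors through $G$, and that $Y^{>\psi+\eps-1}\to Y\to Y'$ factors through $G'$. Then $\norm{Y'}\lesssim\norm{\Cone g}+\norm G+\norm{G'}$.
\end{lemma}
\begin{proof}
Write $b$ for the right hand side. Let $Y''$ be the fibre of $Y\to G$, and let $E$ be the cone of $Y''\to Y'$, so that $\norm E\le b$. The map $Y'\to(Y')^{<\psi}$ factors through $E$. Hence $(Y')^{<\psi}$ is a direct summand of $E^{<\psi}$, and $\norm{(Y')^{<\psi}}\lesssim b$. Dually, $\norm{Y^{>\psi+\eps-1}}\lesssim b$.

So $\Cone g$ has a filtration with factors $(Y')^{\ge\psi}$, $R$, $(Y[1])^{\le\psi+\eps}$, where $\norm R\lesssim b$. Splitting $R$ at $\psi$ gives an $\eps$-triangle $U\to\Cone g\to V$ and a triangle $(Y')^{\ge\psi}\to U\to R^{\ge\psi}$. Both $\norm U$ and $\norm{R^{\ge\psi}}$ are $\lesssim b$, and the claim follows.
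\end{proof}

\begin{proposition}\label{pp:conf}
Let $\tau$ be near $\sigma$, and let $U\to E\to V$ be an $\eps/2$-triangle for $\tau$ with $E\in\D_I$ and $I$ finite. Then $\norm U$ and the set $\{j\mid U_j\ne0\}$ are bounded in terms of $\sigma$, $I$ and an upper bound for $\norm E$. Moreover, all $\sli_\tau(x-\eps/4,x+\eps/4)$ have finite length.
\end{proposition}
\begin{proof}
\emph{A local inequality.} Let $J=[a,b]$ be disjoint from $I$, with $2L\le b-a\le2M$. Put $u=\norm{\beta_JU}$, and let $\partial$ be the sum of the $|U|_j$ over those $j\in J$ within distance $L$ of an endpoint. We claim that
\begin{equation}\label{eq:bdry}
 u\lesssim\partial,
\end{equation}
with a constant independent of $M$, once $l$ and $1/\delta$ are large in terms of $M$. Using $[\XX]$ and the $\CC$-action, we may assume $a=0=f(0)$. Let the triangle be at $x$. Below, $c_M$ denotes constants that depend only on $\sigma$ and $M$.

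The components of $B=\beta_JU\cong\beta_JV[-1]$ have $\tau$-phases in $[x-2N,x+2N]$, so we can cut $B$ at both ends. Proposition~\ref{pp:cut}(2) at $0$ gives $K\to B$, whose cone $Y'$ lies in $\D_{[1,b]}$. At $b-L$ it gives $K'\to\beta_{\ge b-L}B$, whose cone $R$ lies in $\D_{[b-L+1,b]}$. By \eqref{eq:loc} the map to $R$ extends to $B\to R$, and its fibre $Y$ lies in $\D_{[0,b-1]}$. Both $\norm K$ and $\norm R$ are $\lesssim\partial$. So the composite $g\colon Y\to B\to Y'$ satisfies
\[
 \norm{\Cone g}\lesssim\partial,\qquad u\lesssim\norm{Y'}+\partial,\qquad m_\tau(Y)+m_\tau(Y')\le c_Mu.
\]
By \eqref{eq:loc}, $g$ factors through $U$, and also through $V[-1]$.

Since $U\in\sli_\tau(\ge x)$, the morphism $g$ factors through $(Y')_\tau^{\ge x}$. Applying $\beta_{J'}$ with $J'=[-M',b+M']$, we see that it factors through $U'=\beta_{J'}((Y')_\tau^{\ge x})$. By Lemma~\ref{lem:tail},
\[
 m_\tau(U')\lesssim m_\tau(Y'),\qquad\int_{-\infty}^{x-1}\rho^\tau_{U'}\lesssim e^{-\kappa M'}m_\tau(Y').
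\]
Take $l\ge2M+M'$, and put $\psi=x-\eps/4$ and $W=(U')_\sigma^{<\psi}$. Nearness and \eqref{eq:trunc} give $m_\sigma(W)\le c_M(e^{-\kappa M'}+\delta)u$. The map $Y\to(Y')_\sigma^{<\psi}$ factors through $W$.

The $\sigma$-phases of $W$ lie in $[x-2N-1,x]$. By (T2), those of its components lie in an interval of length $5N$. So we can cut $\beta_{[0,b+L]}W$ at its right end as above, now using $\sigma$. With \eqref{eq:loc}, this yields a morphism $G\to W$ that is invertible in all degrees in $J$, with $\norm G\le c_Mm_\sigma(W)$. By \eqref{eq:loc} again, $Y\to W$ factors through $G$.

The dual argument starts from $V[-1]\in\sli_\tau(\le x+\eps/2-1)$ and gives an object $G'$ as in Lemma~\ref{lem:rob}, with the same bound as $G$. That lemma now shows
\[
 u\lesssim\partial+c_M(e^{-\kappa M'}+\delta)u.
\]
Taking $M'$ large and $\delta$ small proves \eqref{eq:bdry}.

\emph{Decay.} Let $\dist(j,I)>M$ and $S_r=\sum_{|i-j|\le r}|U|_i$. By \eqref{eq:bdry}, there is $\vartheta<1$, independent of $M$, with $S_{r-L-1}\le\vartheta S_r$ for $L<r\le M$. Fix $M$ with $(2M+1)\vartheta^{\lfloor M/(L+1)\rfloor}\le1/2$. Then
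\[
 |U|_j\le\tfrac12\max_{|i-j|\le M}|U|_i.
\]
Let $u^*$ be the maximum of $|U|_i$ over $\dist(i,I)\le M$. As $U$ has finitely many nonzero components, we get $|U|_j\le2^{-k}u^*$ for $\dist(j,I)>kM$. By Proposition~\ref{pp:cut}(3) and \eqref{eq:two}, $m_\tau(U_i)\lesssim m_\tau(E)$. So $u^*$ is bounded in terms of $I$ and $\norm E$, and hence so is $\norm U$.

\emph{Integrality.} The masses $m_\sigma(F)$ of nonzero objects $F\in\D_0$ are bounded away from zero. Indeed, let $B$ be the first $\sigma$-HN-factor of $F$. By Lemma~\ref{lem:tail}, there is $k_0$, independent of $F$, with $\sum_{|j|>k_0}m_\sigma(B_j)<|Z_\sigma(B)|$. So $[B_j]\ne0$ for some $|j|\le k_0$, and \eqref{eq:supp} gives the lower bound. Together with the decay, this bounds the degrees in which $U$ is nonzero.

Finally, the strict subobjects of a given object of $\sli_\tau(x-\eps/4,x+\eps/4)$ now lie in one $\D_{I'}$ with $I'$ finite, and so do their quotients by one another. On the nonzero ones, the additive function $\Re(e^{-\bi\pi x}Z_\tau)$ is bounded below by a positive constant. This gives finite length.
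\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $(l,\delta)$ for which all of the above holds, including Lemma~\ref{lem:comp} with $e=1/8$. For a pair $p=(w,f)$ with $w\in\Hom(\Gamma,\CC)$ and $f\colon\ZZ\to\CC$, put
\[
 Z_p(E)=\sum_je^{\bi\pi(js+f(j))}\,w(E_j[-j\XX]),\qquad|p|=|w|+\sup_j|f(j+1)-f(j)|.
\]
Then $Z_\sigma=Z_{p_0}$ for $p_0=(Z_\sigma|_\Gamma,0)$. Let $\mathcal B$ be the convex set $|p-p_0|<\eta$, where $\eta<\delta/2$ will be chosen small. Let $\mathcal B_0$ be its subset on which $f$ is bounded. By Lemmas~\ref{lem:comp} and~\ref{lem:env}, at most one stability condition with central charge $Z_p$ is $(l,\delta)$-near $\sigma$ with gauge $f$. We call it $\tau_p$ if it exists.

\subsubsection*{\bf Step I} We prove an estimate that does not involve $\sup|f|$.

Let $p,p'\in\mathcal B_0$. Suppose that $\tau_p$ and $\tau_{p'}$ exist, that their slicings are within distance $1/8$, and that $\sup|f-f'|<1/8$. We claim that, for $I=[a-k,a+k]$ and $c=f'(a)-f(a)$,
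\begin{equation}\label{eq:step}
 d_I(c\cdot\tau_p,\tau_{p'})\lesssim(k+1)|p-p'|.
\end{equation}
Adding $c$ to $f$, we reduce to $c=0$, with slicings at distance less than $1/4$. By \eqref{eq:supp} and nearness,
\[
 |Z_{p'}(E)-Z_p(E)|\lesssim|p-p'|\,\mu(E),\qquad\mu(E)=\sum_j(1+|j-a|)\,m(E_j),
\]
with masses taken for either stability condition. Let $F\in\D_I$. By Proposition~\ref{pp:cut}(3) and Lemma~\ref{lem:tail}, its extreme HN-factors satisfy $\mu(B^\pm)\lesssim(k+1)m(B^\pm)$. The object $H_xF$ is the cone of $F^{>x+1}\to F^{>x}$. So the same two results bound $\mu(H_xF)/(k+1)$, up to a constant, by the mass of the part of $F$ with phases in $(x,x+5N+1]$. Hence $\int\mu(H_xF)\,dx\lesssim(k+1)m(F)$. Now \eqref{eq:step} follows from Lemma~\ref{lem:env}(2), applied in both directions.

\subsubsection*{\bf Step II} We construct $\tau_p$ for $p\in\mathcal B_0$.

Suppose that $\tau_p$ exists and is even $(l,\delta/2)$-near $\sigma$. Let $p'\in\mathcal B_0$ satisfy $|w-w'|+\sup|f-f'|\le h$. By \eqref{eq:supp} and Proposition~\ref{pp:cut}(3), $|Z_{p'}-Z_p|\lesssim h\,m_{\tau_p}$. By Proposition~\ref{pp:conf}, Theorem~\ref{thm:B} applies with $\eps_0=\eps/16$. For $h$ small, independently of $p$, it gives a stability condition with central charge $Z_{p'}$. By \eqref{eq:dZ} and \eqref{eq:tri}, this is $(l,\delta)$-near $\sigma$ with gauge $f'$, so it is $\tau_{p'}$.

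Move in such steps along a segment in $\mathcal B_0$. By \eqref{eq:step} and \eqref{eq:tri}, any two points $p,p'$ that are reached satisfy
\begin{equation}\label{eq:lip}
 d_{[a-k,a+k]}\big((f'(a)-f(a))\cdot\tau_p,\ \tau_{p'}\big)\le e^{C(k+1)|p-p'|}-1
\end{equation}
for all $a$ and $k$, where $C$ depends only on $\sigma$. Choose $\eta$ with $e^{C(l+1)\eta}-1\le\delta/2$. On a segment that starts at $p_0$, each new point is then again $(l,\delta/2)$-near $\sigma$, so the process continues to the end. Thus $\tau_p$ exists and is $(l,\delta/2)$-near $\sigma$ for all $p\in\mathcal B_0$. Consequently \eqref{eq:lip} holds throughout $\mathcal B_0$.

\subsubsection*{\bf Step III} We remove the boundedness of $f$.

For $p=(w,f)\in\mathcal B$, let $p^k=(w,f^k)$, where $f^k$ agrees with $f$ on $[-k,k]$ and is constant on $(-\infty,-k]$ and on $[k,\infty)$. Fix $E$. Applying Proposition~\ref{pp:conf} twice, we find $k$ such that, for all $\tau,\tau'$ near $\sigma$, the $\tau'$-HN-factors of the $\tau$-HN-factors of $E$ lie in $\D_{[-k,k]}$. For $k'\ge k$, the central charge on $\D_{[-k,k]}$ is constant along the segment from $p^k$ to $p^{k'}$. By Lemma~\ref{lem:env}(2), each $\tau_{p^k}$-HN-factor of $E$ has constant $\phi^\pm$ along this segment. So the HN-filtration of $E$ for $\tau_{p^k}$, with its phases, is eventually independent of $k$.

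Declare an object semistable of phase $\phi$ if it is so for $\tau_{p^k}$ for all large $k$. Each axiom involves finitely many objects at a time, so this defines a stability condition with central charge $Z_p$. All profiles are eventually constant too. Hence it is $(l,\delta/2)$-near $\sigma$ with gauge $f$, so it is $\tau_p$, and \eqref{eq:lip} holds on $\mathcal B$.

\subsubsection*{\bf Step IV} We take $f(j)=tj$ with $t\in\CC$.

Transport $\tau_p$ by $[-\XX]$ and act by $-(s+t)$. The result has central charge $Z_p$ and, by \eqref{eq:q} for $\sigma$, is near $\sigma$ with gauge $f$. So it equals $\tau_p$, which means that $(\tau_p,s+t)$ satisfies \eqref{eq:q}. It satisfies \eqref{eq:supp} by Proposition~\ref{pp:cut}(3). By \eqref{eq:lip} with $a=0$, the map $(w,s+t)\mapsto(\tau_p,s+t)$ is a continuous section of $\mathcal Z$ through $(\sigma,s)$. Its values lie in the open set
\[
 \mathcal U=\{(\tau,s+t)\mid|t|<\delta,\ d_{[-l,l]}(\sigma,\tau)<\delta\}.
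\]
By \eqref{eq:q}, every point of $\mathcal U$ is $(l,\delta)$-near $\sigma$ with gauge $j\mapsto tj$. So $\mathcal Z$ is injective on $\mathcal U$, and $(\sigma,s)$ is regular.\qed

\section{Induction and Serre dimension}\label{sec:src}

\subsection{Induced points}
We recall \cite[Thm.~5.9]{IQ1}. Let $\widehat\sigma=(\widehat Z,\widehat\sli)$ be a stability condition with the support property on $\D_\infty$, and let
\[
 \Re(s)-1\ge\gldim\widehat\sigma=\sup\{\phi'-\phi\mid\Hom(\widehat\sli(\phi),\widehat\sli(\phi'))\ne0\}.
\]
Then there is $(\sigma_s,s)\in\QStab\D_\XX$ with $Z|_\Gamma=\widehat Z$ such that $\sli(\phi)$ is the extension closure of the categories $\widehat\sli(\phi-j\Re(s))[j\XX]$. If the inequality is strict, $\sli(\phi)$ is their direct sum.

\begin{proposition}\label{pp:ind}
Every closed induced point is uniformly locally finite. Every point in the connected component of an open induced point in $\QStab_s\D_\XX$ is tempered.
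\end{proposition}
\begin{proof}
Each $\beta_j$ preserves the categories $\sli(\phi)$ of $\sigma_s$. So it commutes with HN-truncations, and $m(E)=\sum_jm(E_j)$. This gives (T1). Applying \eqref{eq:two} in each degree gives uniform local finiteness.

In the open case, choose $\gamma>0$ such that $\sigma'=\sigma_{s-\gamma}$ is still open induced. On $\D_i$, its phases are those of $\sigma_s$ minus $\gamma i$. For (T2), let $T$ be a nonzero component of the first $\sigma'$-HN-factor of $\beta_{\ge j}E$. It is a direct summand of that factor, so $\Hom(T,E)=\Hom(T,\beta_{\ge j}E)\ne0$. Its $\sigma'$-phase is at least $\phi^+_{\sigma'}(E_j)$, as required. Dually, take $T'$ from the last $\sigma'$-HN-factor of $\beta_{\le j}E$.

For (T3), take $K=B_{\sigma'}^{\ge y}$ with $y=\phi^-_{\sigma'}(B_j)$. Then $K_j=B_j$, and the hypothesis gives $K_{j+k}=0$. Each $K_i$ is an HN-truncation of $B_i$, so $m(K)\le m(B)$.

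Finally, points of one connected component are at finite distance in Bridgeland's metric. Their phases differ by a bounded amount and their masses by a bounded factor. This changes only the constants in (T1)--(T3).
\end{proof}

The map $(\widehat\sigma,s)\mapsto(\sigma_s,s)$ is continuous, so our charts agree with those of \cite[Thm.~5.11]{IQ1} at open induced points.

\subsection{Smooth proper algebras}
Let $\D_\infty\cong\per A$, with $A$ smooth and proper and with Serre functor $\Se$. The main example is $\D_\XX=\D_{fd}(\Pi_\XX(A))$, where $\Pi_\XX(A)$ is Keller's completion \cite{Ke}, \cite[\S2.3]{IQ1}. For $F\in\D_\infty$, let $\dim F$ be the total dimension of its cohomology. Let $h^+(F)$ and $h^-(F)$ be the largest and smallest $i$ with $\Hom(A[i],F)\ne0$. The Serre dimensions \cite{EL,KOT} are
\[
 \uS A=\lim_{k\to\infty}\frac{h^+(\Se^kA)}k,\qquad\lS A=\lim_{k\to\infty}\frac{h^-(\Se^kA)}k.
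\]
We say that $(\sigma,s)$ has a \emph{mass-Hom bound} if, for some $C$ and all $E$,
\begin{equation}\label{eq:mH}
 \sum_j\lambda^j\dim E_j[-j\XX]\le C\,m(E).
\end{equation}
For $\Pi_\XX(A)$ and real $s$, this reads $\dim H^*(E)\le C\,m(E)$. It depends only on the connected component of $\sigma$ in its fibre. It is the analogue of a condition of Halpern-Leistner and Robotis \cite{HR1}, which is not automatic in their setting \cite{MH}.

Let $(\sigma,s)$ be any $q$-stability condition. By smoothness, the diagonal bimodule is a summand of a finite extension of shifts of $A\otimes A$. Tensoring with $F\in\D_\infty$ shows that $F$ is a summand of an extension of $O(\dim F)$ objects $A[i]$, with $h^-(F)-O(1)\le i\le h^+(F)+O(1)$. On the other hand, if $\Hom(A[i],F)\ne0$, then also $\Hom(F,A[i+\XX])\ne0$. These two facts give
\begin{equation}\label{eq:h}
 \phi^\pm(F)=h^\pm(F)+O(1),\qquad m(F)=O(\dim F).
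\end{equation}
The first fact also gives, uniformly in $k\in\ZZ$ and $F$,
\begin{equation}\label{eq:S}
 h^-(F)+h^-(\Se^kA)-O(1)\le h^-(\Se^kF)\le h^+(\Se^kF)\le h^+(F)+h^+(\Se^kA)+O(1).
\end{equation}
For negative powers we use $h^\pm(\Se^{-k}A)=-h^\mp(\Se^{k+1}A)$, which is Serre duality.

Transport $\Se$ to each $\D_j$, and put $\theta=\Se^{-1}[\XX-1]\colon\D_j\to\D_{j+1}$.

\begin{lemma}\label{lem:P}
For $F\in\D_j$ there are objects $P^0=F,P^1,\dots$ and triangles $\theta^kF\to P^k\to P^{k-1}$ such that $\beta_j$ gives $\Hom(P^k,E)\cong\Hom(F,E_j)$ for all $E\in\D_{\le j+k}$.

Consequently, if $\Hom(F,E_j)\ne0$, then $\Hom(\theta^kF,E)\ne0$ for some $k\ge0$. Dually, if $\Hom(E_j,F)\ne0$, then $\Hom(E,\theta^{-k}F)\ne0$ for some $k\ge0$.
\end{lemma}
\begin{proof}
For $Y\in\D_{j+k}$, the two Serre dualities give natural isomorphisms
\[
 \Hom(P^{k-1},Y)\cong\Hom(\theta^{k-1}F,Y)\cong\Hom(Y,\theta^{k-1}F[\XX])^\vee\cong\Hom(\theta^kF[1],Y).
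\]
By Yoneda's lemma the composite comes from a morphism $P^{k-1}\to\theta^kF[1]$. Let $P^k$ be its fibre. Then $\Hom(P^k,-)$ vanishes on $\D_{j+k}$ and agrees with $\Hom(P^{k-1},-)$ on $\D_{<j+k}$. The isomorphism follows by induction, and the consequence by taking $k$ large. For the dual statement, pass to the opposite category.
\end{proof}

\begin{proposition}\label{pp:serre}
If $\Re(s)>\uS A+1$ and $\sigma$ has a mass-Hom bound, then $\sigma$ is tempered.
\end{proposition}
\begin{proof}
(T1) follows from \eqref{eq:mH} and \eqref{eq:h}. By \eqref{eq:h} and \eqref{eq:S}, there are $\gamma>0$ and $N'$ such that, for $F\in\D_j$ and $k\ge0$,
\[
 \phi^-(\theta^kF)\ge\phi^-(F)+\gamma k-N',\qquad\phi^+(\theta^{-k}F)\le\phi^+(F)-\gamma k+N'.
\]
Put $i^\pm=h^\pm(E_j[-j\XX])$. Lemma~\ref{lem:P}, applied to $A[i^++j\XX]$ and dually to $\Se A[i^-+j\XX]$, gives (T2) with some $N\ge N'$.

For (T3), take $F=B_j$. Its identity gives $P^k\to B$. By the hypothesis on phases, $\Hom(\theta^kF,B)=\Hom(\theta^kF,B_{j+k})=0$. So this morphism factors through $K=P^{k-1}$. Each component of $K$ has dimension $O_k(\dim F[-j\XX])$. Hence \eqref{eq:h} and \eqref{eq:mH} give $m(K)\le C_k\,m(B)$.
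\end{proof}

This completes the proof of Theorem~A.

\subsection{The threshold}
The proof of the next result uses neither \eqref{eq:supp} nor the finiteness of $n$.

\begin{theorem}\label{thm:empty}
If $\Re(s)<\lS A+1$, then $\QStab_s\D_\XX$ is empty.
\end{theorem}
\begin{proof}
Suppose that $\sigma$ exists. Now \eqref{eq:h} and \eqref{eq:S} give $\gamma>0$ with
\begin{equation}\label{eq:wrong}
 \phi^+(\theta^kF)\le\phi^+(F)-\gamma k+O(1),\qquad\phi^-(\theta^{-k}F)\ge\phi^-(F)+\gamma k-O(1).
\end{equation}
Let $E_j\ne0$, and take $F=A[i^-+j\XX]$ with $i^\pm$ as above. By Lemma~\ref{lem:P} and Calabi-Yau duality, $\Hom(E,\theta^kF[\XX])\ne0$ for some $k\ge0$. So $\phi^-(E)\le\phi^+(F)+O(1)$. Argue dually with $\Se A[i^++j\XX]$. We obtain a constant $N$ such that, for all $E$ and $j$,
\[
 \phi^-(E_j)\ge\phi^-(E)-N,\qquad\phi^+(E_j)\le\phi^+(E)+N.
\]
Fix $x<\phi^-(A)-N$. Let $P=P^k$ be the object associated with $F=A$, and put $U=P^{>x}$ and $V=P^{\le x}$. Then $\Hom(P,\beta_{\le k}V)=\Hom(A,V_0)=0$. So $P\to V$ vanishes in degree $k$, and $\theta^kA=P_k$ is a direct summand of $U_k$. Thus $\phi^-(\theta^kA)\ge x-N$ for all $k$, which contradicts \eqref{eq:wrong}.
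\end{proof}

\begin{proposition}\label{pp:bd}
Let $(\sigma_s,s)$ be closed induced, and suppose that $\QStab_{s'}\D_\XX$ is empty for $\Re(s')<\Re(s)$. Then near this point $\mathcal Z$ is a local homeomorphism to $\Hom(\Gamma,\CC)\times\{\Re(s')\ge\Re(s)\}$.
\end{proposition}
\begin{proof}
For $\Re(s')\ge\Re(s)$, induce $\sigma_{s'}$ from the same $\widehat\sigma$. Its constant in \eqref{eq:supp} is independent of $s'$. Since the $\beta_j$ preserve its slicing, a $1/4$-triangle with middle term in $\D_I$ lies in $\D_I$. In particular, phase intervals of length $1/4$ give categories of finite length.

So, for $w$ in a fixed neighbourhood of $\widehat Z$, Theorem~\ref{thm:B} deforms $\sigma_{s'}$ to a stability condition $\tau_{w,s'}$ whose central charge extends $w$ and is linear for $q=e^{\bi\pi s'}$. By uniqueness and \eqref{eq:dZ}, it lies in $\QStab_{s'}\D_\XX$. Its HN-truncations are $1/4$-triangles for $\sigma_{s'}$, so it restricts to each $\D_I$. Lemma~\ref{lem:env}, applied in $\D_I$ for finite $I$, shows that it depends continuously on $(w,s')$.

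Conversely, let $(\tau,s')$ be close to $(\sigma_s,s)$. Then $\Re(s')\ge\Re(s)$, and by \eqref{eq:q} the phases for $\tau$ and $\sigma_{s'}$ are uniformly close on all $\D_j$. Every $\sigma_{s'}$-semistable object is an extension of semistable objects of the $\D_j$ of the same phase. So the two slicings are close, and $\tau=\tau_{w,s'}$ for $w=Z_\tau|_\Gamma$ by Lemma~\ref{lem:env}.
\end{proof}

\section{Examples}\label{sec:exs}

\subsection{Acyclic quivers}
Let $Q$ be a connected acyclic quiver and $\D_\XX(Q)=\D_{fd}(\Pi_\XX(\CC Q))$. Let $h$ be as in Theorem~B.

\begin{corollary}\label{cor:quiver}
$\QStab_s\D_\XX(Q)$ is nonempty if and only if $\Re(s)\ge2-2/h$. Hence $\QStab\D_\XX(Q)$ has no structure of a (second countable) complex manifold for which $s$ is holomorphic.
\end{corollary}
\begin{proof}
Both Serre dimensions of $\CC Q$ equal $1-2/h$ \cite[\S2.2]{KOT}, and $\gldim$ attains this value \cite{Q}. The first claim follows from Theorem~\ref{thm:empty} and the inducing theorem. If $s$ were holomorphic, its image would be the union of an open set and a countable set, by the open mapping theorem. A closed half plane is not of this form.
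\end{proof}

Proposition~\ref{pp:bd} describes the space near the closed induced points with $\Re(s)=2-2/h$.

\subsection{An algebra with three vertices}\label{sec:ex}
Let $A$ be the dg path algebra with arrows
\[
 a\colon1\to2,\quad u\colon2\to3,\quad v\colon3\to1,\quad c\colon2\to1
\]
of degrees $0,-1,-1,-3$, whose differential sends $c$ to $uv$ and the other arrows to zero. It is smooth. It is also proper, being quasi-isomorphic to the path algebra on $a,u,v$ modulo $uv$. Let $\D_\XX=\D_{fd}(\Pi_\XX(A))$.

Choose conventions so that an arrow $i\to j$ of degree $-r$ contributes to $\Ext^{r+1}(S_i,S_j)$, where the $S_i$ are the simple $A$-modules. Give them phases $0<\phi_1<\phi_3<\phi_2<1$. This defines $\widehat\sigma$ on $\per A$, whose stable objects are the shifts of the $S_i$. By \cite[Thm.~4.2]{KOT},
\[
 \uS A\le\gldim\widehat\sigma=4+\phi_1-\phi_2<4.
\]

By \cite[\S6]{Ke}, $\Pi_\XX(A)$ is obtained by adding a reverse arrow $b^*$ of degree $2-\XX-\deg b$ for each arrow $b$, and a loop of degree $1-\XX$ at each vertex. Count $\XX$ as $5$. Then all degrees are non-positive, and $H^0$ is the product of $\CC$ and the Kronecker algebra on $a,c^*$. These two arrows have $\XX$-degrees $0$ and $-1$. So $\D_\XX$ has a bounded t-structure whose heart $\mathcal H$ consists of the finite dimensional representations of the zigzag quiver
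\[
 \cdots\to-2\leftarrow-1\to0\leftarrow1\to2\leftarrow\cdots
\]
together with isolated vertices, whose simples are the $S_3[j(\XX-5)]$. The simples $L_p$ of the zigzag satisfy $L_{p+2}=L_p[\XX-5]$. Its indecomposables are the interval modules $M_{p,p'}$ with $p\le p'$.

For $s=5$, the $q$-stability conditions with heart $\mathcal H$ form a connected set that contains an open induced point. So all of them are regular by Theorem~A. If the sources have larger phase than the sinks, then every $M_{0,2k}$ is stable, since its proper submodules have a smaller proportion of sources. These objects spread over arbitrarily many degrees. Such a point is therefore not induced from any $\XX$-baric heart.

The next example is modelled on a dilation cylinder of angle $\pi$, which is Veech's obstruction to geodesic triangulations (cf.\ \cite{DFG}).

\begin{proposition}\label{pp:bad}
For $s=5+\bi y$ with $y>0$, there is a point of $\QStab_s\D_\XX$ that has a mass-Hom bound and is not regular. At this point, even the central charge map of the fibre fails to be open.
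\end{proposition}
\begin{proof}
Put $\nu=e^{-\pi y/2}<1$, and define $Z(L_p)=(-\nu)^p$ and $Z(S_3[j(\XX-5)])=\nu^{2j}$. Then $Z(M_{p,p'})$ is real of sign $(-1)^p$, with absolute value at least $(1-\nu)\nu^p$.

Let $\mathcal T$ consist of the sums of the $M_{p,p'}$ with $p$ odd, and $\mathcal F$ of the sums of all other indecomposables. An interval module that is a quotient of one in $\mathcal T$ starts at a source. One that is a submodule of an interval module in $\mathcal F$ starts at a sink. So $\Hom(\mathcal T,\mathcal F)=0$, and $(\mathcal T,\mathcal F)$ is a torsion pair. The function $Z$ is positive on the nonzero objects of the tilted heart $\mathcal A=\langle\mathcal F,\mathcal T[-1]\rangle$. Setting $\sli(k)=\mathcal A[k]$ for $k\in\ZZ$ therefore defines a stability condition $\sigma$ that satisfies \eqref{eq:q}. The weighted dimension of $M_{p,p'}$ is $O(\nu^p)$, so \eqref{eq:mH} and \eqref{eq:supp} hold. By Proposition~\ref{pp:serre}, $\sigma$ is tempered.

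For small $x>0$, obtain $Z'$ from $Z$ by multiplying its values on the sources by $e^{2\bi\pi x}$. By Lemma~\ref{lem:comp}, it suffices to show that no stability condition $\tau$ has central charge $Z'$ and $d(\sli_\sigma,\sli_\tau)<1/4$. Suppose that $\tau$ does. The function $r=\Im(e^{-\bi\pi x}Z')$ is negative on all simples of $\mathcal H$. The $\tau$-truncations of $L_0$ lie in $\sli_\sigma(-\frac12,\frac12)=\mathcal A$. By Lemma~\ref{lem:env}(1), $(L_0)_\tau^{\le x}$ minimizes $r$ among the quotients of $L_0$ in $\mathcal A$.

These quotients are the morphisms $L_0\to V$ in $\mathcal H$ with $V\in\mathcal F$ and cokernel in $\mathcal T$. Every indecomposable summand of $V$ must start at the vertex $0$, since otherwise the cokernel has a nonzero quotient in $\mathcal F$. For the same reason there is at most one summand. So the quotients are exactly $0$ and the $M_{0,p}$ with $p\ge0$. But $r(M_{0,p})$ is negative and strictly decreasing in $p$, so there is no minimum.
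\end{proof}

The stable objects of this $\sigma$ are shifts of indecomposables of $\mathcal H$, so those with class in $\Gamma$ lie in $\D_\infty$. Hence $\sigma$ is also $\XX$-$\Hom$-bounded in the sense of \cite[Def.~3.8]{IQ1}. The infinite chain of quotients $M_{0,0}\to M_{0,1}\to\cdots$ in $\mathcal A$ shows that it is not locally finite. Thus, for non-real $s$, the fibrewise statement \cite[Thm.~3.10]{IQ1} needs local finiteness as a hypothesis. We have not used that statement.

\end{document}
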